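\documentclass{amsart}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bigO}{\mathrm{O}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Theta classes: a direct proof]{Theta classes and generalized topological recursion: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
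Bouchard, Chidambaram, Giacchetto and Shadrin identified the correlators of generalized topological recursion on the $(r,s)$ spectral curve with descendant integrals of the $\Theta^{r,s}$-classes. We give a direct proof, for all $r\ge2$ and $1\le s\le r-1$, starting from Chiodo's formula and the Witten--Kontsevich theorem. The recursion reduces to the vanishing of the residue of a vertex operator. For the Witten--Kontsevich tau function this follows by taking powers of the string operator, and Chiodo's formula acts on the vertex operator by conjugation. The proof does not use the Eynard--Orantin recursion, loop equations or the $x$--$y$ swap. The same conjugation yields $r$-KdV integrability.
\end{abstract}

\maketitle

\section{Introduction}

Topological recursion \cite{EO07} attaches a family of symmetric differentials $\omega_{g,n}$ to a spectral curve $(\Sigma,x,y,B)$, and their coefficients are often intersection numbers on $\Mbar_{g,n}$. The original construction requires the zeros of $dx$ to be simple. The \emph{generalized topological recursion} of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS25a} has no such restriction. Among its basic examples are the $(r,s)$ spectral curves
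\begin{equation}\label{eq:rs}
	\Sigma=\mathbb{P}^1,\qquad x=z^r,\qquad y=z^{s-r},\qquad B=\frac{dz_1dz_2}{(z_1-z_2)^2},
\end{equation}
where the recursion takes residues at $z=0$ and we set $\omega_{0,1}=-y\,dx$.

Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS25} found the geometry behind these curves for $s<r$. It is given by the classes $\Theta^{r,s}$, which are top Chern classes of vector bundles on spaces of $r$-th roots. They include Norbury's class \cite{Nor23}, for $(r,s)=(2,1)$, and the classes of \cite{CGG25}, for $s=r-1$. The Bouchard--Eynard recursion on the same curves generally gives different correlators, which are studied in \cite{CH26}.

\subsection*{Generalized topological recursion}
Our purpose is to give a simpler proof of the main theorem of \cite{BCGS25}.

\begin{introthm}[\cite{BCGS25}]\label{thm:A}
Let $r\ge2$ and $s\in[r-1]$. For $g\ge0$, $n\ge1$ and $2g-2+n>0$, generalized topological recursion on \eqref{eq:rs} gives
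\begin{equation}\label{eq:main}
	\omega_{g,n}(z_1,\dots,z_n)=\frac{1}{r^{2g-2+n}}
	\sum_{\substack{k_1,\dots,k_n\ge0\\ a_1,\dots,a_n\in[r-1]}}
	\int_{\Mbar_{g,n}}\Theta^{r,s}_{g,n}(a)\prod_{i=1}^n\psi_i^{k_i}\,
	(rk_i+a_i)!^{(r)}\frac{dz_i}{z_i^{rk_i+a_i+1}},
\end{equation}
where $(rk+a)!^{(r)}=a(a+r)\cdots(a+rk)$.
\end{introthm}

The proof in \cite{BCGS25}, the only earlier one we know, passes through a second recursion. It first expresses Chiodo integrals as Eynard--Orantin correlators of the curve with $x=z^r-t\log z$ \cite{SSZ15,LPSZ17,Gia21}. Besides Chiodo's formula and the Witten--Kontsevich theorem, this needs the correspondence between that recursion and semisimple cohomological field theories \cite{Eyn14,DOSS14}. It then applies the theorem that the two recursions agree at simple zeros of $dx$ \cite[Theorem~2.15]{ABDKS25a}, whose proof rests on the theory of loop equations. Finally it lets $t\to0$, using the deformation theorem \cite[Theorem~5.3]{ABDKS25a}.

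We check instead that the intersection numbers satisfy the definition of the generalized recursion. The defining condition is linear in the partition function, and at a simple zero of $dx$ it takes the form
\[
	\Res\, VZ=0,
\]
where $V$ is a vertex operator. For the Witten--Kontsevich tau function, the coefficients of $\Res V$ correspond to the powers of one first-order differential operator, and the first power gives the string equation. The sum over graphs in Chiodo's formula is the exponential of a second-order operator with constant coefficients, and moving it past $V$ only changes the kernel $B$. This commutation relation makes both the correspondence theorem and the comparison theorem unnecessary. Of the deformation theorem, all that remains is a limit under an integral over a fixed circle.

We quote four classical results and state each where it is used. They are Chiodo's formula, the Witten--Kontsevich theorem, the Kac--Schwarz criterion, and the expression of $\kappa$-classes through $\psi$-classes.

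\subsection*{Integrability}
The same commutation relation proves the integrability statement of \cite{BCGS25}, without the general KP theorem for topological recursion used there.

\begin{introthm}[\cite{BCGS25}]\label{thm:B}
The descendant potential
\[
	Z^{r,s}(T;\hbar)=\exp\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}
	\sum_{\substack{k_i\ge0\\ a_i\in[r-1]}}\int_{\Mbar_{g,n}}\Theta^{r,s}_{g,n}(a)
	\prod_{i=1}^n\psi_i^{k_i}\,(rk_i+a_i)!^{(r)}\,T_{rk_i+a_i}
\]
is an $r$-KdV tau function, that is, a KP tau function independent of $T_r,T_{2r},\dots$.
\end{introthm}

We do not revisit the initial conditions or the $\cW$-constraints computed in \cite{BCGS25}.

\subsection*{Relation to earlier work}
We keep two ingredients of the original proof. The logarithmic auxiliary curve and its link to Stirling's series come from \cite{SSZ15,LPSZ17}, and the treatment of the edge term follows \cite{Eyn14}. Extracting $\Theta^{r,s}$ as a leading term is the idea of \cite{BCGS25}; our final rescaling is their limit $t\to0$.

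Lemma~\ref{lem:airy} is a form of the $W_{1+\infty}$-constraints of \cite{FKN92}; see also \cite{AvM92}. Transporting vertex operator identities by a Gaussian operator is a method of Givental \cite{Giv03}, whom Section~\ref{sec:int} follows, and it also appears in \cite{KO10,BM13}. Within generalized topological recursion the closest work is \cite{ABDKS25b}, which relates the differentials $\cW_n$ below to the KP vertex operator and changes $B$ by a convolution. Our contribution is to use these tools to go from Chiodo's formula straight to the definition of the recursion.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $z_J=(z_j)_{j\in J}$ and $|a|=\sum a_i$. Throughout,
\[
	q=r-s>0,\qquad \chi=2g-2+n,\qquad Y=-y=-z^{-q},
\]
so that $\omega_{0,1}=Y\,dx$. The pair $(g,n)$ is \emph{stable} if $\chi>0$. For a function $\xi$ we put $B^\xi=d\xi_1d\xi_2/(\xi_1-\xi_2)^2$.

\section{Chiodo classes and generalized topological recursion}

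In this section we recall the two sides of \eqref{eq:main} and put each in the form needed for the proof.

\subsection{Chiodo classes and \texorpdfstring{$\Theta^{r,s}$}{Theta}-classes}

\subsubsection{Definitions}
Let $a\in\{0,\dots,r-1\}^n$ satisfy $|a|\equiv-q\chi\pmod r$. Consider the moduli space of twisted curves with a root $L^{\otimes r}\cong\omega_{\log}^{-q}(-\sum a_ip_i)$. Let $\pi$ be its universal curve, $\mathcal L$ the universal root, and $\epsilon$ the map to $\Mbar_{g,n}$. Since $L$ has negative degree on every component, it has no sections. Thus $R^1\pi_*\mathcal L$ is a vector bundle, of rank $D=g-1+(q\chi+|a|)/r$. Following \cite{BCGS25}, set
\[
	C_{g,n}(a)=\epsilon_*c(R^1\pi_*\mathcal L),\qquad
	\Theta^{r,s}_{g,n}(a)=\frac{r^{D-g+1}}{(-q)^{\chi}}\,\epsilon_*c_D(R^1\pi_*\mathcal L).
\]
Both classes are zero by convention when the congruence fails.

\subsubsection{Chiodo's formula}
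Let $\mathrm B_j$ denote the Bernoulli polynomials. For $m\in\Z$ put
\[
	R_m(\psi)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}\mathrm B_{j+1}(m/r)}{j(j+1)}\psi^j,
	\qquad
	K=\exp\sum_{j\ge1}\frac{(-1)^{j}\mathrm B_{j+1}(-q/r)}{j(j+1)}\kappa_j .
\]
For $0\le b<r$, let $\bar b$ be the remainder of $-b$ modulo $r$. The shift and reflection identities for Bernoulli polynomials give $R_{m+r}=(1+\frac mr\psi)R_m$ and $R_b(-\psi)R_{\bar b}(\psi)=1$. Chiodo's formula \cite{Chi08}, in the form of \cite[Corollary~4]{JPPZ17}, reads
\begin{equation}\label{eq:chiodo}
	C_{g,n}(a)=\sum_{\Gamma,b}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,(\iota_\Gamma)_*
	\Biggl[\prod_vK_v\prod_{i=1}^nR_{a_i}(\psi_i)
	\prod_{\text{edges }(h,h')}\frac{1-R_{b(h)}(\psi_h)R_{b(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Biggr].
\end{equation}
Here $\Gamma$ runs over the stable graphs of type $(g,n)$, $\iota_\Gamma$ is the gluing map, and $K_v$ is the class $K$ at the vertex $v$. The weighting $b$ assigns an element of $\{0,\dots,r-1\}$ to each half-edge and equals $a_i$ on the $i$-th leg. Modulo $r$, the weights add up to $0$ on each edge and to $-q\chi_v$ at each vertex, where $\chi_v=2g_v-2+n_v$.

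\subsubsection{The leading term}
For $m\in\Z_{>0}^n$, write $m_i=rk_i+a_i$ with $0\le a_i<r$ and define
\begin{equation}\label{eq:N}
	N_g(m)=\int_{\Mbar_{g,n}}C_{g,n}(a)\prod_{i=1}^n\prod_{j=0}^{k_i-1}\Bigl(1+\frac{a_i+rj}{r}\psi_i\Bigr).
\end{equation}
This is the integral of the right-hand side of \eqref{eq:chiodo} with $R_{m_i}$ in place of $R_{a_i}$ on the legs. Let $\omega^\Theta_{g,n}$ denote the right-hand side of \eqref{eq:main}.

\begin{lemma}\label{lem:leading}
We have $N_g(m)=0$ for $|m|<s\chi$, and
\[
	\omega^\Theta_{g,n}=(-q)^{-\chi}\sum_{|m|=s\chi}N_g(m)\prod_{i=1}^n\frac{m_i\,dz_i}{z_i^{m_i+1}}.
\]
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:N} has degree at most $D+|k|=3g-3+n+(|m|-s\chi)/r$. This proves the first claim, and shows that only terms with $|m|=s\chi$ occur in \eqref{eq:main}. For such $m$, only the top term of each factor in \eqref{eq:N} contributes. If some $a_i=0$, then $k_i\ge1$ and the factor with $j=0$ gives zero. Otherwise
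\[
	N_g(m)\prod_im_i=r^{-|k|}\int_{\Mbar_{g,n}}\epsilon_*c_D(R^1\pi_*\mathcal L)\prod_i\psi_i^{k_i}\,m_i!^{(r)},
\]
and it remains to note that $-|k|=(D-g+1)-\chi$.
\end{proof}

\subsection{Generalized topological recursion}\label{ssec:gtr}
Put $\cS(v)=(e^{v/2}-e^{-v/2})/v$, and write $\xi^\pm=e^{\pm u\hbar\partial_x/2}\xi$ for a function $\xi$. For a one-form $\alpha$, let
\[
	I\alpha=\int_{z^-}^{z^+}\alpha=u\hbar\,\cS(u\hbar\partial_x)\frac{\alpha}{dx}.
\]
The symbol $I^l$ means that $I$ is applied to $l$ arguments of a multi-differential, all at the same point $z$. Since $B^\xi-B^x=d_1d_2\log\frac{\xi_1-\xi_2}{x_1-x_2}$, we have
\begin{equation}\label{eq:prime}
	\frac{dx}{u\hbar}\exp\Bigl(\tfrac12I^2(B^\xi-B^x)\Bigr)=\frac{\sqrt{d\xi^+d\xi^-}}{\xi^+-\xi^-}.
\end{equation}

Take any system of symmetric differentials $\omega_{g,n}$ with $\omega_{0,2}=B$ whose stable members have no poles along the diagonals. Let $\omega_n=\sum_g\hbar^{\chi}\omega_{g,n}$, with $(g,n)=(0,1)$ omitted. For $J\subseteq[n]$, set
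\begin{align}
	\cT_J&=\sum_{l\ge1}\frac1{l!}I^l\bigl(\omega_{l+|J|}(\,\cdots,z_J)-\delta_{J,\emptyset}\delta_{l,2}B^x\bigr)
	+\delta_{J,\emptyset}\,u\bigl(\cS(u\hbar\partial_x)-1\bigr)Y,\label{eq:T}\\
	\cW_n&=\sum_{g\ge0}\hbar^{2g-1+n}\cW_{g,n}
	=[\theta_1\cdots\theta_n]\,\frac{dx}{u\hbar}\exp\Bigl(\sum_{J\subseteq[n]}\cT_J\prod_{i\in J}\theta_i\Bigr),\label{eq:W}
\end{align}
where the $\theta_i$ are commuting variables with $\theta_i^2=0$. For $(g,n+1)$ stable, $\cW_{g,n}$ is a polynomial in $u$ with constant term $\omega_{g,n+1}(z,z_{[n]})$. Its other coefficients involve only the $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$. On the curve \eqref{eq:rs}, generalized topological recursion \cite[Definition~2.8]{ABDKS25a} is the rule
\begin{equation}\label{eq:gtr}
	\omega_{g,n+1}(z,z_{[n]})=\text{principal part at $z=0$ of}\quad
	-\sum_{j\ge1}\Bigl(-d\frac1{dY}\Bigr)^j[u^j]\,\cW_{g,n}.
\end{equation}

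For a function $f(z)$, introduce the one-form in $z$
\[
	\Omega_{g,n}[f]=\sum_{j\ge0}(\partial_Y^jf)\,[u^j]\,\cW_{g,n}.
\]
Both sides of \eqref{eq:gtr} have zero residue when $\omega=\omega^\Theta$, so they can be compared by pairing with $z^m$, $m\ge1$. After integration by parts, Theorem~\ref{thm:A} becomes the following statement about $x=z^r$ and the system $\omega^\Theta$:
\begin{equation}\label{eq:goal}
	\Res_{z=0}\Omega_{g,n}[z^m]=0\qquad\text{for all $m\ge1$ and all stable $(g,n+1)$.}
\end{equation}

\section{Vertex operators and the proof of the recursion}

We first prove a residue identity for the Witten--Kontsevich tau function. We then transfer it to the generating function of the numbers $N_g(m)$, and obtain \eqref{eq:goal} as a leading term.

\subsection{The vertex operator}
Let $U$ be a finite disjoint union of small discs. Assume that each has a coordinate $\eta$, vanishing at its centre $\zeta$, with $dx=\eta\,d\eta$. We declare $B^\eta$ to be zero on pairs of points from different discs. Let $\phi$ be the formal one-form equal to $\sum_{m\ge1}t_{\zeta,m}\,d(\eta^m)$ at $\zeta$, and regard elements of $\CC[t][[\hbar]]$ as functions $G(\phi)$.

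Let $Y$ be holomorphic on $U$, and let $B$ be a symmetric bi-differential with $B-B^\eta$ holomorphic. For $z$ near a centre $\zeta$, define
\begin{equation}\label{eq:V}
	(V_{Y,B}\,G)(\phi)=\frac{dx}{u\hbar}
	\exp\Bigl(I\bigl(\phi+\hbar^{-1}Y dx\bigr)+\tfrac12I^2(B-B^x)\Bigr)\,G(\phi+IB).
\end{equation}
To form $IB$, expand $B(\bullet,z)$ in its first argument at the centres, and apply $I$ to the Taylor coefficients. The expression \eqref{eq:V} lies in $(u\hbar)^{-1}\CC[t]((\eta))[[u,\hbar]]\,d\eta$, and residues are taken coefficientwise.

We also use the formal Gaussian integral $\sL_\zeta\phi=(2\pi\psi)^{-1/2}\int e^{-\eta^2/2\psi}\phi$ on the disc at $\zeta$. It sends $\eta^{2j}d\eta$ to $(2j-1)!!\,\psi^j$ and $\eta^{2j+1}d\eta$ to zero. In particular,
\begin{equation}\label{eq:parts}
	\sL_\zeta(f\,dx)=\psi\,\sL_\zeta(df).
\end{equation}

\subsection{Powers of the string operator}
Take a single disc and drop the index $\zeta$. The Witten--Kontsevich theorem \cite{Wit91,Kon92} says that
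\[
	\tau(\phi;\hbar)=\exp\sum_{n\ge1,\ \chi>0}\frac{\hbar^\chi}{n!}\int_{\Mbar_{g,n}}\prod_{i=1}^n(\sL\phi)(\psi_i)
\]
is a KP tau function in the times $t_m$. It does not depend on the even times. With $\partial_m=\partial/\partial t_m$, the string equation is
\begin{equation}\label{eq:string}
	\Bigl(\tfrac12t_1^2+\sum_{m\ge1}(m+2)t_{m+2}\partial_m-\hbar^{-1}\partial_1\Bigr)\tau=0.
\end{equation}

For a differential operator $A$ in a variable $p$ with Laurent polynomial coefficients, put
\[
	\widehat A=\Res_{\eta=0}\Bigl(A\,\frac{X(p,\eta)-1}{p-\eta}\Bigr)\Big|_{p=\eta}d\eta,
	\qquad
	X(p,\eta)=e^{\sum_m t_m(p^m-\eta^m)}e^{-\sum_m\frac{p^{-m}-\eta^{-m}}m\partial_m}.
\]
The Kac--Schwarz criterion \cite{KS91,FKN92} states that a KP tau function is an eigenvector of $\widehat A$ if and only if $A$ preserves the corresponding subspace of $\CC((p^{-1}))$ in the Sato Grassmannian. Hence a tau function that is an eigenvector of $\widehat A$ is also an eigenvector of every $\widehat{A^j}$.

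\begin{lemma}\label{lem:airy}
We have $\Res_{\eta=0}V_{-\eta,B^\eta}\,\tau=0$.
\end{lemma}

\begin{proof}
Write $Q=\Res V_{-\eta,B^\eta}$. The coefficient of each monomial in $t$ and $u$ in $Q\tau$ is a Laurent polynomial in $\hbar$, so we may take $\hbar\in\CC^*$. By \eqref{eq:prime},
\[
	V_{-\eta,B^\eta}=\frac{\sqrt{d\eta^+d\eta^-}}{\eta^+-\eta^-}\,
	e^{-((\eta^+)^3-(\eta^-)^3)/3\hbar}\,X(\eta^+,\eta^-).
\]
Translating $x$ by $u\hbar/2$ changes this form by an exact one. The result is
\[
	\frac{h(p)}{h(\eta)}\,\frac{X(p,\eta)}{p-\eta}\,d\eta,
	\qquad\text{where}\quad p=e^{u\hbar\partial_x}\eta,\quad h(p)=p^{-1/2}e^{-p^3/3\hbar}.
\]
By Taylor's formula, $Q$ therefore differs by a scalar series from $\sum_{j\ge0}\frac{(u\hbar)^j}{j!}\widehat{A^j}$, where
\[
	A=h^{-1}\circ\frac1p\frac{\partial}{\partial p}\circ h
	=\frac1p\frac{\partial}{\partial p}-\frac1{2p^2}-\frac p\hbar .
\]
Here $\widehat A$ is the operator in \eqref{eq:string}. The criterion gives $Q\tau=c\,\tau$ with $c$ independent of the times. Finally, $(\eta^+)^2-(\eta^-)^2=2u\hbar$ implies $[\partial_2,Q]=2u\hbar\,Q$. Since $\partial_2\tau=0$, we get $2u\hbar\,Q\tau=\partial_2(c\,\tau)=0$.
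\end{proof}

\subsection{The generating function of Chiodo integrals}
From now on, let
\[
	x=z^r-r\log z,\qquad Y=-z^{-q},\qquad B=B^z .
\]
Only $dx=r(z^r-1)\,dz/z$ enters our formulas. Its zeros are the $r$-th roots of unity $\zeta$, and we take $U$ to be a union of small discs around them. With $w=z^r$, the local coordinate is given by $\eta^2/2=w-1-\log w$ and $\eta\sim w-1$.

On the product of the discs at $\zeta_1$ and $\zeta_2$, put
\[
	\Lambda(z_1,z_2)=\log(z_1-z_2)-\delta_{\zeta_1,\zeta_2}\log(\eta_1-\eta_2),
	\qquad P=d_1d_2\Lambda=B-B^\eta .
\]
Both are holomorphic. The next lemma produces the factors in Chiodo's formula.

\begin{lemma}\label{lem:laplace}
Let $c_\zeta=-\frac qr\zeta^{-q}$. For all $m\in\Z$,
\begin{gather*}
	\sL_\zeta(z^{m-1}dz)=\tfrac1r\zeta^mR_m(\psi),\qquad
	\sL_\zeta(Y dx)=-c_\zeta\,\psi R_{-q}(\psi),\\
	(\sL_{\zeta_1}\otimes\sL_{\zeta_2})P
	=\frac1r\sum_{b=0}^{r-1}\zeta_1^b\zeta_2^{\bar b}\,\frac{1-R_b(\psi_1)R_{\bar b}(\psi_2)}{\psi_1+\psi_2}.
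\end{gather*}
\end{lemma}

\begin{proof}
Substitute $z=\zeta w^{1/r}$. By Laplace's method, $r\zeta^{-m}\sL_\zeta(z^{m-1}dz)$ is the asymptotic expansion as $\psi\to0^+$ of
\[
	\frac1{\sqrt{2\pi\psi}}\int_0^\infty e^{-(w-1-\log w)/\psi}\,w^{m/r}\frac{dw}w
	=\frac{e^{1/\psi}\psi^{1/\psi+m/r}}{\sqrt{2\pi\psi}}\,\Gamma\Bigl(\frac1\psi+\frac mr\Bigr).
\]
By Stirling's series, this expansion is $R_m(\psi)$. The second formula follows from the first and \eqref{eq:parts}. For the third, differentiate $\Lambda$ and expand $(x'(z_1)-x'(z_2))/(z_1-z_2)$ to get
\[
	d_1\Lambda\,dx_2+dx_1\,d_2\Lambda
	=\delta_{\zeta_1,\zeta_2}\,d\eta_1d\eta_2-r\sum_{b=0}^{r-1}z_1^{b-1}z_2^{\bar b-1}dz_1dz_2 .
\]
Now apply $\sL_{\zeta_1}\otimes\sL_{\zeta_2}$. By \eqref{eq:parts}, the left side becomes $(\psi_1+\psi_2)(\sL_{\zeta_1}\otimes\sL_{\zeta_2})P$. On the right side, use the first formula and $\delta_{\zeta_1,\zeta_2}=\frac1r\sum_b\zeta_1^b\zeta_2^{\bar b}$.
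\end{proof}

Expand $P=\sum P_{\zeta_1,m_1;\zeta_2,m_2}\,d(\eta_1^{m_1})\,d(\eta_2^{m_2})$, and put $\sigma_\zeta=c_\zeta^{-1}Y dx+\eta^2d\eta$ on the disc at $\zeta$. Define
\begin{equation}\label{eq:Z}
	\tau_\zeta=\tau\Bigl(\phi+\frac{c_\zeta}\hbar\sigma_\zeta;\frac\hbar{c_\zeta}\Bigr),\qquad
	\Delta=\frac12\sum P_{\zeta_1,m_1;\zeta_2,m_2}\frac{\partial^2}{\partial t_{\zeta_1,m_1}\partial t_{\zeta_2,m_2}},\qquad
	Z=e^\Delta\prod_\zeta\tau_\zeta ,
\end{equation}
where $\tau_\zeta$ depends on the times at $\zeta$. We ignore factors that depend only on $\hbar$, as they affect none of the identities below.

By Lemma~\ref{lem:laplace}, $\sL_\zeta\sigma_\zeta=\psi(1-R_{-q}(\psi))$. The standard expression of $\kappa$-classes through $\psi$-classes \cite{MZ00} reads in our case
\[
	\sum_{l\ge0}\frac1{l!}\int_{\Mbar_{g,n+l}}\prod_{i=1}^n\psi_i^{k_i}\prod_{j=n+1}^{n+l}\psi_j\bigl(1-R_{-q}(\psi_j)\bigr)
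	=\int_{\Mbar_{g,n}}K\prod_{i=1}^n\psi_i^{k_i}.
\]
Each added point carries at least $\psi^2$. The sum therefore stops at $l=3g-3+n$, and it has no terms for unstable $(g,n)$. Thus $\tau_\zeta$ and $Z$ are well defined in $\CC[t][[\hbar]]$, and
\[
	\log\tau_\zeta=\sum_{n\ge1,\ \chi>0}\frac{(\hbar/c_\zeta)^\chi}{n!}\int_{\Mbar_{g,n}}K\prod_{i=1}^n(\sL_\zeta\phi)(\psi_i).
\]

Wick's formula now gives $\log Z=\sum\frac{\hbar^\chi}{n!}F_{g,n}(\phi,\dots,\phi)$, where the symmetric multilinear form $F_{g,n}(\phi_1,\dots,\phi_n)$ is a sum over stable graphs $\Gamma$ of type $(g,n)$, with weight $1/|\Aut\Gamma|$, and over colourings of the vertices by roots of unity. A vertex of colour $\zeta$ carries $c_\zeta^{-\chi_v}K$, a leg at it carries $\sL_\zeta\phi_i$, and an edge carries $(\sL_{\zeta_1}\otimes\sL_{\zeta_2})P$. The product is integrated over $\prod_v\Mbar_{g_v,n_v}$. For stable $(g,n)$, set
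\[
	W_{g,n}(z_1,\dots,z_n)=F_{g,n}\bigl(B(\bullet,z_1),\dots,B(\bullet,z_n)\bigr),
\]
and set $W_{0,2}=B$. Since $F_{g,n}$ depends on finitely many Taylor coefficients of its arguments, the stable $W_{g,n}$ are rational, with poles only at $z_i^r=1$.

\begin{proposition}\label{prop:expansion}
For stable $(g,n)$ and $|z_1|,\dots,|z_n|>1$,
\[
	W_{g,n}=(-q)^{-\chi}\sum_{m\in\Z_{>0}^n}N_g(m)\prod_{i=1}^n\frac{m_i\,dz_i}{z_i^{m_i+1}}.
\]
\end{proposition}

\begin{proof}
We have $B(z,z_i)=\sum_{m\ge1}z^{m-1}dz\cdot m\,z_i^{-m-1}dz_i$, so it suffices to evaluate $F_{g,n}$ on the forms $z^{m_i-1}dz$. Insert Lemma~\ref{lem:laplace} into the graph sum. The sums over $b$ put weights on the half-edges, and the classes that appear are those of \eqref{eq:chiodo}, with $R_{m_i}$ on the legs.

The colour of a vertex $v$ occurs to the power $q\chi_v+\sum_{h\in v}b(h)$ modulo $r$. Summing over it imposes the vertex congruence and gives a factor $r$. The total scalar factor is therefore
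\[
	(-r/q)^\chi\,r^{-n}\,r^{\#\text{vertices}-\#\text{edges}}=(-q)^{-\chi}\,r^{2g-1-h^1(\Gamma)},
\]
and the graph sum equals $(-q)^{-\chi}N_g(m)$.
\end{proof}

\subsection{The residue identity}
For a linear form $\ell=\sum\ell_{\zeta,m}t_{\zeta,m}$, conjugation by $e^\ell$ adds $\ell_{\zeta,m}$ to $\partial/\partial t_{\zeta,m}$. Hence
\begin{equation}\label{eq:commute}
	e^\Delta(e^\ell G)(\phi)=e^{\ell(\phi)+\frac12(\ell\otimes\ell)P}\,(e^\Delta G)\bigl(\phi+(\mathrm{id}\otimes\ell)P\bigr).
\end{equation}
Take $\ell=I$, and recall that $P=B-B^\eta$ and that $e^\Delta$ commutes with translations. Comparing with \eqref{eq:V}, we obtain the relation on which the proof rests:
\begin{equation}\label{eq:key}
	e^\Delta\,V_{Y,B^\eta}=V_{Y,B}\,e^\Delta .
\end{equation}

\begin{proposition}\label{prop:residue}
Let $(g,n+1)$ be stable, and form $\Omega_{g,n}$ from $x=z^r-r\log z$ and the system $W$. For every $r$-th root of unity $\zeta$ and every $f$ holomorphic at $\zeta$,
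\[
	\Res_{z=\zeta}\Omega_{g,n}[f]=0 .
\]
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:airy}, replace $(u,\hbar)$ by $(c_\zeta u,\hbar/c_\zeta)$, which does not change $I$. Then translate $\phi$ by $c_\zeta\sigma_\zeta/\hbar$. This turns $\phi-c_\zeta\eta^2d\eta/\hbar$ into $\phi+Y dx/\hbar$, so
\[
	\Res_{z=\zeta}V_{Y,B^\eta}\,\tau_\zeta=0 .
\]
To justify the translation, first use $\nu\sigma_\zeta$ with a formal parameter $\nu$. By the bound $l\le3g-3+n$ above, each coefficient in $u$ and $\hbar$ of the resulting identity is a polynomial in $\nu$, and we may set $\nu=1$.

Multiply by the remaining factors $\tau_{\zeta'}$, which commute with this vertex operator, and apply $e^\Delta$. By \eqref{eq:key},
\[
	\Res_{z=\zeta}V_{Y,B}\,Z=0 .
\]
Divide by $Z(\phi)$ and substitute $\phi=\sum_i\theta_iB(\bullet,z_i)$. The exponent in $Z^{-1}V_{Y,B}Z$ is
\[
	u\,\cS(u\hbar\partial_x)Y+I\phi+\tfrac12I^2(B-B^x)+\log Z(\phi+IB)-\log Z(\phi)
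	=uY+\sum_J\cT_J\prod_{i\in J}\theta_i .
\]
Indeed, the second and third summands are the terms of \eqref{eq:T} containing $W_{0,2}$, and the difference of logarithms gives the stable terms by multilinearity. By \eqref{eq:W}, it follows that $\Res_{z=\zeta}e^{uY}\cW_{g,n}=0$.

The coefficient of $u^j$ in $e^{uY}\cW_{g,n}$ is $\Omega_{g,n}[Y^j/j!]$, so the claim holds when $f$ is a polynomial in $Y$. The general case follows, because $Y-Y(\zeta)$ is a local coordinate and the residue depends only on a finite jet of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Fix $m\ge1$, a stable $(g,n+1)$, and $1<\lambda<\min_i|z_i|$. Inside the circle $|z|=\lambda$, the rational form $\Omega_{g,n}[z^m]$ of Proposition~\ref{prop:residue} can have poles only at the roots of unity and at $z=0$.

It is in fact regular at $0$. The operator $\partial_x=\frac{z}{r(z^r-1)}\partial_z$ does not lower the order of vanishing there, so the stable $W_{g',n'}$ and the forms $B(z,z_i)$ contribute regular terms to \eqref{eq:T}. By \eqref{eq:prime}, the coefficients of $\exp\frac12I^2(B-B^x)$ are polynomials in the ratios $\partial_x^jz/\partial_xz$, which are also regular. The remaining factors are $dx=\bigO(z^{-1})\,dz$ and the derivatives of $Y$. Each such derivative is $\bigO(z^{-q})$ and comes with at least $u^3$, so at most $j$ of them occur in a term of $[u^j]\cW_{g,n}$. Hence $[u^j]\cW_{g,n}=\bigO(z^{-qj-1})\,dz$. Since $\partial_Y^jz^m$ is a multiple of $z^{m+qj}$, we get $\Omega_{g,n}[z^m]=\bigO(z^{m-1})\,dz$.

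Proposition~\ref{prop:residue} and the residue theorem now give
\begin{equation}\label{eq:contour}
	\oint_{|z|=\lambda}\Omega_{g,n}[z^m]=0 .
\end{equation}

Multiplying $x$, $Y$ and the correlators by $\alpha$, $\beta$ and $(\alpha\beta)^{-\chi}$, respectively, multiplies $\Omega_{g,n}[f]$ by a nonzero constant. To see this, replace $(u,\hbar)$ by $(u/\beta,\alpha\beta\hbar)$ in \eqref{eq:T} and \eqref{eq:W}. Pull \eqref{eq:contour} back under $z\mapsto\lambda z$, $z_i\mapsto\lambda z_i$, and take $\alpha=\lambda^{-r}$ and $\beta=\lambda^q$. We find that $\oint_{|z|=1}\Omega_{g,n}[z^m]=0$ for all $|z_i|>1$, where $\Omega_{g,n}$ is now formed from
\[
	dx=r(z^r-\lambda^{-r})\frac{dz}z,\qquad Y=-z^{-q},\qquad
	\lambda^{s(2g'-2+n')}\,W_{g',n'}(\lambda z_1,\dots,\lambda z_{n'}).
\]

Let $\lambda\to\infty$. Then $dx\to d(z^r)$, while $B$ is unchanged. By Proposition~\ref{prop:expansion} and Lemma~\ref{lem:leading}, the stable differentials converge to $\omega^\Theta_{g',n'}$, locally uniformly on $(\CC^*)^{n'}$ and hence with all derivatives. The integrand is a polynomial in finitely many derivatives of the data and in $1/x'$ and $1/Y'$, so it converges uniformly on the unit circle. Its limit is the form $\Omega_{g,n}[z^m]$ of the system $\omega^\Theta$ on the curve \eqref{eq:rs}, which has no pole in the unit disc except at $0$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:A}. \qed

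\section{Integrability}\label{sec:int}

We now apply \eqref{eq:commute} to the Hirota equation. This section is not needed for Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\zeta$, and let $\ell(\phi)=\int_\zeta^z\phi$ and $Z_0=\prod_{\zeta'}\tau_{\zeta'}$. Consider the following forms in the variable $\bullet$, the second of which is set to zero away from the disc at $\zeta$:
\[
	\rho_z=d\log(z-\bullet),\qquad \rho^\eta_z=d\log\bigl(\eta(z)-\eta(\bullet)\bigr),\qquad \gamma=d\Lambda(\zeta,\bullet).
\]
The Hirota equation for $\tau$ is preserved by the translation in \eqref{eq:Z}, which is justified as in Proposition~\ref{prop:residue}. It gives
\[
	\Res_{z=\zeta}e^{\ell(\phi-\phi')}\,Z_0(\phi+\rho^\eta_z)\,Z_0(\phi'-\rho^\eta_z)\,d\eta=0 .
\]
Apply $e^\Delta$ in both $\phi$ and $\phi'$, using \eqref{eq:commute} and $(\mathrm{id}\otimes\ell)P=\rho_z-\rho_z^\eta-\gamma$. Then replace $(\phi,\phi')$ by $(\phi+\gamma,\phi'-\gamma)$. The exponent gains the term
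\[
	(\ell\otimes\ell)P+2\ell(\gamma)=\Lambda(z,z)-\Lambda(\zeta,\zeta).
\]
Since $e^{\Lambda(z,z)}d\eta=dz$, we obtain
\[
	\Res_{z=\zeta}e^{\ell(\phi-\phi')}\,Z(\phi+\rho_z)\,Z(\phi'-\rho_z)\,dz=0 .
\]

Take $\phi=d\sum T_mz^m$ and $\phi'=d\sum T'_mz^m$ with finitely many nonzero terms, and write $Z(T)$ for $Z(\phi)$. Multiply by the constant $e^{\sum(T_m-T_m')\zeta^m}$ and sum over $\zeta$. At each order in $\hbar$, the product of the two factors $Z$ is rational in $z$ with poles only at the roots of unity. Therefore
\[
	\oint_{|z|=2}e^{\sum(T_m-T'_m)z^m}\,Z(T-[z^{-1}])\,Z(T'+[z^{-1}])\,dz=0,
	\qquad [z^{-1}]_m=\frac{z^{-m}}m .
\]
This is the Hirota equation, so $Z(T)$ is a KP tau function.

The property is preserved by $T_m\mapsto\lambda^{-m}T_m$, $\hbar\mapsto\lambda^s\hbar$. It is also preserved by coefficientwise limits, since each coefficient of the Hirota equation is a finite quadratic relation. By Proposition~\ref{prop:expansion} and Lemma~\ref{lem:leading}, the rescaled $Z(T)/Z(0)$ tends to $Z^{r,s}(T;\hbar/r)$ as $\lambda\to\infty$. Finally, $Z^{r,s}$ does not involve $T_r,T_{2r},\dots$ by its definition.
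\end{proof}

\end{document}
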